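\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim*}{\it Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\cl}{\mathrm{cl}}

\title{Instability, feedback vertex sets, and the size of the alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadouleau proved that the instability of a digraph reaches the size $\tau$ of a minimum feedback vertex set over a large enough alphabet. The size of his alphabet can be doubly exponential in the number of vertices, even when $\tau=1$. We prove that $2^{2^{O(\tau\log^*\tau)}}$ letters always suffice, whatever the number of vertices, and that $2^{2^{\Omega(\tau)}}$ letters can be necessary. The upper bound follows from a Helly-type theorem: every digraph contains $2^{O(\tau\log^*\tau)}$ cycles which cannot all be met by fewer than $\tau$ vertices. We also prove that Gadouleau's bound $2^\Delta$ for undirected graphs of maximum degree $\Delta$ is exactly optimal for every $\Delta\ge3$.
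\end{abstract}

\section{Introduction}

A \textbf{finite dynamical system} (FDS) on a digraph $D$ updates the value of each vertex, taken from an alphabet of size $q$, according to the values of its in-neighbours. It can be read as a strategy in a \textbf{hat game} \cite{BHKL}, where each vertex guesses its own value from those it sees. The \textbf{instability} $i(D,q)$, introduced in \cite{Gad}, is the largest number of wrong guesses that a strategy can guarantee. It is at most the minimum size $\tau(D)$ of a feedback vertex set, and Gadouleau \cite[Theorem 2]{Gad} proved that equality holds for large $q$. Let $q(D)$ be the least $q\ge2$ for which it holds. His theorem gives
\begin{equation}\label{eq:old}
q(D)\le 2^{\chi'(D)},\qquad\text{and}\qquad q(D)\le2^{\Delta(D)}\ \text{ if $D$ is undirected},
\end{equation}
whenever $D$ has a cycle. Here $\chi'(D)$ is the chromatic number of the intersection graph of the chordless cycles. It can be exponential in the number $n$ of vertices, even if $\tau(D)=1$.

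\textbf{Small certificates for $\tau$} are the natural way to remove the dependence on $n$. A digraph with large $\tau$ has many disjoint cycles \cite{RRST}, but these do not certify the exact value of $\tau$. Kosaraju \cite{Kos} proved that $\tau(D)\ge2$ is always certified by three cycles with no common vertex. We are not aware of an earlier extension to all values of $\tau$, nor of an earlier bound on $q(D)$ in terms of $\tau(D)$ alone. On the algorithmic side, $\tau(D)\le k$ can be decided in time $4^kk!\,n^{O(1)}$ \cite{CLLOR}, and the dependence on $k$ was recently lowered to $2^{O(k\log^*k)}$ \cite{Rec}.

In this paper, we bound $q(D)$ from both sides. Section \ref{sec:background} contains the background. In Section \ref{sec:upper}, we prove that $\tau(D)=k$ is always certified by $2^{O(k\log^*k)}$ cycles, which bounds $q(D)$ independently of $n$ (Theorem \ref{th:upper}). In Section \ref{sec:lower}, we construct digraphs of bounded degree which need a doubly exponential alphabet (Theorem \ref{th:lower}). Together, these results give
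$$
\left\lfloor\frac{k-1}{4}\right\rfloor\le\max_{\tau(D)=k}\log_2\log_2q(D)\le O(k\log^*k).
$$
We do not know whether the iterated logarithm can be removed; it enters only through Lemma \ref{lem:dead}. Finally, we show that both bounds in \eqref{eq:old} are attained for every value at least $3$ of their parameter (Theorem \ref{th:undirected}).

\section{Background}\label{sec:background}

\subsection{Notation}

Digraphs $D=(V,E)$ are finite and loopless, and paths and cycles are directed. An undirected edge is a pair of opposite arcs. For $R\subseteq V$, let $N(R)$ be the set of vertices outside $R$ with an in-neighbour in $R$. The function $|N(R)|$ is submodular. Logarithms are in base $2$, and $\log^*w$ is the number of times the logarithm must be applied to $w\ge1$ to obtain a number less than $1$. All implied constants are absolute.

Let $[q]=\{0,\dots,q-1\}$, and let $F(D,q)$ be the set of maps $f:[q]^V\to[q]^V$ such that each $f_v$ depends only on the in-neighbours of $v$. A vertex $v$ is \textbf{correct} in the state $x$ if $f_v(x)=x_v$, and \textbf{wrong} otherwise. Then $i(f)$ is the least number of wrong vertices in a state, and $i(D,q)=\max_{f\in F(D,q)}i(f)$.

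\subsection{Instability and cycles}

The instability is non-decreasing in $q$ and is at most $\tau(D)$ \cite[Propositions 1 and 2]{Gad}. The following is the construction behind \eqref{eq:old}.

\begin{lemma}\label{lem:cycles}
If $D$ has $m\ge1$ cycles which cannot all be met by fewer than $\tau(D)$ vertices, then $q(D)\le2^m$.
\end{lemma}

\begin{proof}
Use the alphabet $\{0,1\}^m$. In coordinate $j$, one vertex of the $j$-th cycle negates its predecessor, the other vertices of that cycle copy their predecessors, and all remaining vertices guess $0$. In any state, each of the $m$ cycles contains a wrong vertex.
\end{proof}

\subsection{Linkages and flats}

Let $H$ be an acyclic digraph and $T$ a set of sinks of $H$. A \textbf{linkage} from $A$ onto $B$ is a family of vertex-disjoint paths, possibly trivial, whose first vertices form $A$ and whose last vertices form $B$. The sets which can be linked onto a subset of $T$ are the independent sets of a matroid on $V(H)$ \cite{Mas}. We denote its rank by $r$ and its closure by $\cl$. By Menger's theorem, $r(A)$ is the least size of a set meeting all paths from $A$ to $T$. For a flat $G$, let $\partial G$ be the set of vertices of $G$ which belong to $T$ or have an out-neighbour outside $G$. In particular, $\partial V(H)=T$.

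\begin{lemma}\label{lem:flats}
Let $G\subseteq G'$ be flats.
\begin{enumerate}
\item $\partial G$ is a basis of $G$, and $G$ consists of the vertices all of whose paths to $T$ meet $\partial G$.
\item Every basis of $G$ can be linked onto $\partial G$, and any such linkage lies in $G$.
\item If $A\cap G=\partial G$, then any linkage from $A$ onto a subset of $\partial G'$ avoids $G\setminus\partial G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a set of size $r(G)$ meeting all paths from $G$ to $T$. The vertices all of whose paths to $T$ meet $S$ form a set of rank at most $r(G)$ containing $G$, so this set is $G$. Hence $\partial G\subseteq S\subseteq G$. Since $\partial G$ meets all paths from $G$ to $T$, we have $\partial G=S$. If a basis of $G$ is linked into $T$, each path contains exactly one vertex of $S$. Moreover, a path can only leave $G$ from a vertex of $\partial G$. This proves 1 and 2.

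In 3, no path starts in $G\setminus\partial G$, and none ends there because $G\cap\partial G'\subseteq\partial G$. A path visiting that set would therefore go on to a vertex of $\partial G$, but these are all first vertices of paths.
\end{proof}

\section{An alphabet independent of the number of vertices}\label{sec:upper}

\begin{theorem}\label{th:upper}
There is a constant $c$ such that every digraph $D$ with $\tau(D)=k\ge1$ has a family of at most $2^{ck\log^*k}$ cycles which cannot all be met by fewer than $k$ vertices. Consequently,
$$
i(D,q)=\tau(D)\qquad\text{for all }q\ge2^{2^{ck\log^*k}}.
$$
\end{theorem}

We need a short list of cycles such that every set $X$ of fewer than $k$ vertices misses one of them. We first put $X$ in a normal form. We then show that, in any family of such sets, a fraction $2^{-O(k\log^*k)}$ miss a common cycle. Finally, we bound the number of sets to be considered and choose the cycles greedily.

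It is convenient to count by means of messages. An object depending on $X$ is \textbf{described in $b$ bits} if a fixed decoder, which does not know $X$, recovers it from a self-delimiting binary string of length at most $b$. Since $\sum_\sigma2^{-2|\sigma|-1}=1$, we have the following principle.
\begin{quote}
$(*)$ If each member of a finite non-empty family is given a binary string, then some string $\sigma$ is given to a fraction at least $2^{-2|\sigma|-1}$ of the members.
\end{quote}

\subsection{Pushed sets}

Fix a feedback vertex set $T$ of $D$ with $|T|\le k$, and call its elements \textbf{terminals}. Number the vertices so that $D-T$ is in topological order and $T$ comes last. Form the acyclic digraph $H$ by moving the arcs leaving each terminal $t$ to a new source $t^+$, placed before all of $V$. We identify the arcs of $H$ with those of $D$, and we use the matroid of $(H,T)$.

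A set $X'\subseteq V$ \textbf{dominates} $X\subseteq V$ if every cycle meeting $X$ also meets $X'$. We call $X$ \textbf{pushed} if no set dominating it is smaller, or has the same size and a larger sum of vertex numbers. Domination is transitive, so every set is dominated by a pushed set which is no larger. The idea of pushing comes from important separators \cite{Marx,CLLOR}; its matroid form is used in \cite{KW}.

A \textbf{pocket} of $X$ is a set $R\subseteq V\setminus X$ such that $D[R]$ is acyclic and $N(R)\subseteq X$.

\begin{lemma}\label{lem:pushed}
Let $X$ be pushed.
\begin{enumerate}
\item Each $Z\subseteq X$ is the only set of size at most $|Z|$ meeting all paths of $H$ from $Z$ to $T$. In particular, $\partial\cl(X)=X$, so $v\notin\cl(X)$ if and only if $H-X$ has a path from $v$ to $T$.
\item If $R$ is a pocket and $N(R)\subseteq Z\subseteq X$, then $X\setminus Z$ is pushed in $D-R-Z$, with the inherited terminals and numbering.
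\end{enumerate}
\end{lemma}

\begin{proof}
1. The new sources lie on no path from $Z$ and can be ignored. If $Z'$ meets all these paths, then $(X\setminus Z)\cup Z'$ dominates $X$. Hence $|Z'|\ge|Z|$, and $Z$ is independent. If $|Z'|=|Z|$, then $Z'$ is disjoint from $X\setminus Z$ and has exactly one vertex on each path of a linkage from $Z$ into $T$. Its sum is thus larger than that of $Z$, unless $Z'=Z$. The last assertion follows from Lemma \ref{lem:flats}.

2. The cycles of $D-R-Z$ are exactly the cycles of $D$ avoiding $Z$. So if $X'$ dominates $X\setminus Z$ there, then $X'\cup Z$ dominates $X$ in $D$.
\end{proof}

\subsection{Dead terminals}

The next lemma is a variant of the usual enumeration of important separators. It holds in any digraph and for any set $T$ of vertices.

\begin{lemma}\label{lem:identify}
Let $s\notin X$ be a known vertex and $R_0$ the set of vertices reachable from $s$ without meeting $X$. In $4(|R_0\cap T|+|N(R_0)|)$ bits, one can describe a set $P\supseteq R_0$ such that $P\cap T=R_0\cap T$ and $|N(P)|\le|N(R_0)|$.
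\end{lemma}

\begin{proof}
The encoder maintains a set $R\supseteq R_0$ with $R\cap T=R_0\cap T$ and $|N(R)|\le|N(R_0)|$. The decoder maintains sets $P,B$ with $P\subseteq R$ and $B\cap R=\emptyset$. Initially $R=R_0$, $P=\{s\}$ and $B=\emptyset$. To \emph{test} a vertex is to send one bit saying whether it lies in $R$, and to add it to $P$ or $B$ accordingly. Let
$$
\mu(P,B)=\min\{|N(R')|:P\subseteq R',\ R'\cap B=\emptyset\},\qquad
\Psi=\mu(P,B)+|N(P)\cap B|+|P\cap T|.
$$
As $P$ and $B$ grow, $\Psi$ does not decrease, and it never exceeds $2|N(R_0)|+|R_0\cap T|$.

While $N(P)\not\subseteq B$, let $z$ be the first vertex of $N(P)\setminus B$. If $\mu(P+z,B)>\mu(P,B)$, test $z$; either answer increases $\Psi$. Otherwise, let $R'$ be the intersection of all minimisers for $(P+z,B)$. By submodularity it is a minimiser, and it is one for $(P,B)$ as well. There are two cases.
\begin{itemize}
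\item If $R'\setminus P$ has no terminal, replace $P$ by $R'$ and $R$ by $R\cup R'$, sending nothing. This is allowed, since $|N(R\cap R')|\ge|N(R')|$ implies $|N(R\cup R')|\le|N(R)|$.
\item Otherwise, test the first terminal $t\in R'\setminus P$. If $t\in R$ or $t=z$, then $\Psi$ increases. If not, then $\mu(P+z,B+t)>\mu(P,B)$. Thus either $\Psi$ increases now, or the next step tests $z$ and increases it.
\end{itemize}
Hence at most $4|N(R_0)|+2|R_0\cap T|$ bits are sent. At the end $N(P)\subseteq B$, which gives $R_0\subseteq P\subseteq R$ and $N(P)\subseteq N(R)$.
\end{proof}

A terminal $t\notin X$ is \textbf{dead} if it reaches no cycle in $D-X$, and \textbf{live} otherwise. Let $R(X)$ be the set of vertices reachable from dead terminals in $D-X$. It is a pocket. Let $Z(X)=N(R(X))\cup(X\cap T)$.

Listing the dead terminals in order, as in \cite{CLLOR}, would cost about $k\log k$ bits. The idea that a recursion can replace this ordering, at the price of a factor $\log^*k$, is due to \cite{Rec} in the algorithmic setting. We prove the counting statement that we need.

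\begin{lemma}\label{lem:dead}
As $X$ ranges over the pushed sets of size at most $k$, the pair $(R(X),Z(X))$ takes $2^{O(k\log^*k)}$ values.
\end{lemma}

\begin{proof}
Describe $X\cap T$ and the set of dead terminals in $2k$ bits. By Lemma \ref{lem:pushed}, we may delete $X\cap T$ and so assume that it is empty.

We grow a known pocket $R$, initially empty. For a dead terminal $s\notin R$, let $R_s$ be the set reachable from $s$ in $D-R-X$, and define its \emph{weight} by
$$
w(s)=|R_s\cap T|+|N(R_s)\setminus(R\cup N(R))|.
$$
To \emph{absorb} $s$ is to describe $R_s$ and add it to $R$. This increases $|R\cap T|+|N(R)|$, which is at most $2k$, by exactly $w(s)$. Weights do not increase as $R$ grows. It is therefore enough to absorb a terminal of weight $w$ in $O(w\log^*w)$ bits. We always work in the current digraph $D-R-N(R)$, where the rest of $X$ is pushed.

Firstly, suppose that $R_s\cap T=\{s\}$. In $H-X$, the set $R_0$ reachable from $s^+$ contains no terminal. Apply Lemma \ref{lem:identify} to it. The resulting $N(P)$ meets all paths from $N(R_0)\subseteq X$ to $T$, so $N(P)=N(R_0)$ by Lemma \ref{lem:pushed}. This determines $R_s$, at a cost of at most $4w$ bits.

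In general, describe $A=R_s\cap T$ by Lemma \ref{lem:identify}, in $4w$ bits. Call $t\in A\setminus R$ \emph{heavy} if its current weight exceeds $\log w$. Until $A\subseteq R$, do one of the following, using one bit to say which.
\begin{itemize}
\item If no terminal is heavy, absorb the first element of $A\setminus R$ recursively.
\item Otherwise, by acyclicity, there is a heavy $t$ such that $R_t$ contains no other heavy terminal. Name $t$ in $\lceil\log|A|\rceil\le w(t)$ bits, and describe $R_t\cap T$ by Lemma \ref{lem:identify}. Absorb its elements other than $t$ recursively, skipping any that already lie in $R$. Then absorb $t$ as in the previous paragraph.
\end{itemize}
Apart from recursive calls, each iteration costs at most a constant times the increase in $|R\cap T|+|N(R)|$, hence $O(w)$ bits in total. The recursive calls have weights at most $\log w$, and these weights sum to at most $w$. The recursion thus has depth at most $\log^*w$, and each level costs $O(w)$ bits.
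\end{proof}

\subsection{Live terminals}

We first show how to cross a known region, at a cost governed by the number of elements of $X$ in that region.

\begin{lemma}\label{lem:cross}
Let $X$ be pushed. Suppose that we know a flat $K\subseteq\cl(X)$, a set $C\subseteq V(H)\setminus T$ and a vertex $u\in C\setminus\cl(X)$. Let $h=|X\cap C|$. Then one can describe a flat $K'$ with $K\subseteq K'\subseteq\cl(X)$, and a path from $u$ whose last vertex is outside $C\cup\cl(X)$ and whose other vertices are in $C\setminus X$, in $O(1+h+r(K')-r(K))$ bits.
\end{lemma}

\begin{proof}
We define an \textbf{exploration} with cap $m$. It maintains a flat $G$ and a linkage onto $\partial G$ lying in $G$. Initially $G=K$, and the paths are the trivial paths on $\partial K$. To \emph{open a path} at $y\notin G$, let $G'=\cl(G+y)$, add the trivial path $y$, prolong all the paths by a linkage from $\partial G+y$ onto $\partial G'$, and replace $G$ by $G'$. By Lemma \ref{lem:flats}, this is possible and the paths remain disjoint.

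Open a path at $u$. While some path $Q$ is open, send one bit saying whether the longest initial segment of $Q$ contained in $C$ meets $X$.
\begin{enumerate}
\item If it does, close $Q$ and call it \emph{blocked}.
\item If it does not and $Q\not\subseteq C$, close $Q$ and call its first vertex outside $C$ an \emph{exit}.
\item If it does not and $Q\subseteq C$, then the last vertex $z$ of $Q$ is in $\partial G\setminus T$. Leave $Q$ open, and open a path at the first out-neighbour $y$ of $z$ outside $G$.
\end{enumerate}
As soon as $m$ paths have been opened, prolong all the paths disjointly into $T$, so that the third case cannot occur again. At most $2m$ bits are sent. By induction, each exit is the end of a known path from $u$ whose other vertices lie in $C\setminus X$.

Take $\partial K$, all the exits, and one element of $X\cap C$ from each blocked path. This set has one vertex on each path, so it is independent. If fewer than $m$ paths were opened, it is a basis of $G$. In that case some exit lies outside $\cl(X)$, because $u\in G\setminus\cl(X)$.

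Now send $h$ in unary, explore with $m=2h+1$, and say which exits lie in $\cl(X)$. If some exit does not, we are done. Otherwise $2h+1$ paths were opened, of which at most $h$ are blocked. Replace $K$ by the closure of $K$ and the exits, which raises its rank by at least $h+1$, and start again. Each attempt costs $O(h+1)$ bits, and the bound follows.
\end{proof}

Applying Lemma \ref{lem:cross} separately to every terminal would charge each element of $X$ up to $k$ times. We avoid this by moving from all terminals at once.

\begin{lemma}\label{lem:live}
Suppose that $T\ne\emptyset$. Let $\mathcal X$ be a non-empty family of pushed sets of size at most $k$, with $t^+\notin\cl(X)$ for all $t\in T$ and $X\in\mathcal X$. Then some cycle of $D$ avoids a fraction $2^{-O(k)}$ of the members of $\mathcal X$.
\end{lemma}

\begin{proof}
We repeatedly replace $\mathcal X$ by a subfamily. Fractions refer to the current family, and $K$ denotes the flat $\bigcap_{X\in\mathcal X}\cl(X)$, which can only grow. We maintain a set of vertices of $H$ called \emph{markers}, initially the sources $t^+$, with two properties:
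\begin{itemize}
\item no marker lies in $\cl(X)$ for any $X\in\mathcal X$;
\item each $t^+$ is joined to a marker by a path which avoids every $X\in\mathcal X$.
\end{itemize}
A pointer $v$ runs through the vertices of $H$ in order. The \emph{cone} $C(u)$ of a marker $u$ is the set of vertices strictly before $v$ which are reachable from $u$ in $H-K$.

To \emph{move} a marker $u$ that precedes $v$, apply Lemma \ref{lem:cross} with $C=C(u)$, keep the members of $\mathcal X$ which share a message given by $(*)$, and replace $u$ by the end of the path described. That vertex lies outside $C(u)\cup K$ and has an in-neighbour in $C(u)$, so it does not precede $v$.

While $v\notin T$, apply the first of the following rules which is available.
\begin{enumerate}
\item If some cone $C(u)$ meets more than a quarter of the members of $\mathcal X$, keep only those members, and then move $u$.
\item Suppose that $v\notin K$ and that there are two markers $u,u'$, each of which equals $v$ or has an arc from its cone to $v$. If $v\in\cl(X)$ for at least a quarter of the members, keep only those; then $r(K)$ increases. Otherwise, at least a quarter of the members avoid $C(u)\cup C(u')$ and satisfy $v\notin\cl(X)$. Keep only those, and replace $u,u'$ by the single marker $v$.
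\item Advance the pointer.
\end{enumerate}
When the pointer reaches $T$, move each marker that is not yet in $T$. All these operations preserve the two properties.

When the pointer passes a vertex, that vertex joins at most one cone, since rule 2 is not available. It never joins another, because $K$ only grows and new markers do not precede the pointer. Hence the cones used in the various moves are pairwise disjoint.

Fix a member $X$ of the final family. The numbers $h=|X\cap C(u)|$ of all the moves sum to at most $k$. So rule 1 is used at most $k$ times, and there are at most $2k$ moves. Since $r(K)\le k$, their messages have total length $O(k)$. Rule 2 raises $r(K)$ or lowers the number of markers, so it is used at most $2k$ times. The final family is therefore a fraction $2^{-O(k)}$ of the original one.

At the end, each $t^+$ is joined to a terminal by a path avoiding every remaining $X$. Following these paths in $D$ until a terminal repeats, we find a closed walk, and hence a cycle, avoiding all these sets.
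\end{proof}

\begin{corollary}\label{cor:fraction}
Let $\tau(D)=|T|=k$. For any non-empty family of pushed sets of size less than $k$, some cycle avoids a fraction $2^{-O(k\log^*k)}$ of its members.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dead}, we may restrict to sets $X$ with the same pair $(R,Z)=(R(X),Z(X))$. The sets $X\setminus Z$ are pushed in $D'=D-R-Z$. The terminals of $D'$ are the live terminals, and there is at least one because $D-X$ has a cycle. In $D-X$ no vertex of $R$ reaches a cycle, so each live terminal reaches a cycle in $D'-X$. Thus Lemma \ref{lem:live} applies to $D'$.
\end{proof}

\subsection{Minimal digraphs}

A greedy choice of cycles would now lose a factor $k\log n$. The next lemma removes the dependence on $n$. Its Claim is a form of the known bounds on mergings of paths in network coding \cite{LSB,Han}.

\begin{lemma}\label{lem:minimal}
Suppose that $\tau(D)=|T|=k$ and that deleting any arc lowers $\tau$. Then $D$ has $2^{O(k^2)}$ vertices of out-degree at least two.
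\end{lemma}

\begin{proof}
A \emph{demand} is a pair $(A,B)$ of sets of size at most $2k$ such that $H$ has a linkage from $A$ onto $B$. An arc is \emph{essential} for the demand if it lies in every such linkage.

\begin{claim*}
Given two demands, at most $16k^3$ vertices have two distinct outgoing arcs which are essential for the first and the second demand respectively.
\end{claim*}

\begin{subproof}
Fix linkages $\mathcal P,\mathcal P'$ for the two demands. Replace each vertex by an arc, and represent the vertex by the head of that arc. Linkages then become $0/1$ flows with prescribed excesses. The reverse of an essential arc lies on no cycle of the residual digraph, since otherwise the flow could be rerouted to avoid that arc.

Let $M$ consist of the arcs used only by $\mathcal P'$ and the reverses of the arcs used only by $\mathcal P$. Then $M$ lies in the residual digraph of $\mathcal P$, and the reverse of $M$ lies in that of $\mathcal P'$. Decompose $M$ into cycles and at most $4k$ paths. If $v$ is a vertex to be counted, with arcs $e,e'$, then the reverse of $e$ is in $M$ and on none of the cycles. So $v$ lies on one of the paths.

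Suppose that two such vertices $v<v'$ lie on the same path of $M$, the same path of $\mathcal P$ and the same path of $\mathcal P'$. If the path of $M$ visits $v$ first, follow it to $v'$ and return backwards along $\mathcal P$. This is a closed walk through the reverse of $e$ in the residual digraph of $\mathcal P$, a contradiction. If it visits $v'$ first, its reverse gives the same contradiction for $\mathcal P'$ and $e'$. Hence there are at most $4k\cdot2k\cdot2k$ such vertices.
\end{subproof}

For each pair $(R,Z)$ of Lemma \ref{lem:dead}, let $H'$ be the acyclic digraph formed from $D-R-Z$. Consider all possible explorations in $H'$ from a source $t^+$, with $K=\cl(\emptyset)$, with $C$ the set of non-terminals, and with no cap. The sequence of flats in such an exploration is determined by $t$ and by at most $k$ successive choices of $z\in\partial G$, whichever linkages are used. For each opening of a path, record the demand
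$$
\big((\partial G+y)\cup Z,\ \partial G'\cup Z\big),
$$
and record the arc $(z,y)$ if there is one. Altogether we record $2^{O(k^2)}$ demands and arcs. In any linkage for such a demand, the vertices of $Z$ are trivial paths. The other paths lie in $H'$, since they could not leave $R$ after entering it.

Suppose that an arc $e$ is neither recorded nor essential for a recorded demand. There is a set $X$ with $|X|<k$ such that every cycle of $D-X$ uses $e$. By passing to a dominating set, we may take $X$ pushed. For the pair $(R(X),Z(X))$, explore from $t^+$ for each live terminal $t$, always choosing linkages which avoid $e$. As there is no cap, each exploration gives a path to a live terminal which avoids $X$ and $e$. These paths yield a cycle of $D-X-e$, a contradiction.

Thus every arc is recorded or essential for a recorded demand. The Claim, applied to all pairs of recorded demands, completes the proof.
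\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Delete arcs for as long as $\tau$ remains equal to $k$, and let $T$ be a minimum feedback vertex set. By Lemma \ref{lem:pushed}, every non-terminal in a pushed set has out-degree at least two. By Lemma \ref{lem:minimal}, there are therefore $2^{O(k^3)}$ pushed sets of size less than $k$. Apply Corollary \ref{cor:fraction} repeatedly to those pushed sets which meet all the cycles chosen so far. None is left after $O(k^3)\,2^{O(k\log^*k)}$ steps.

Any set of fewer than $k$ vertices is dominated by one of these pushed sets, so it misses one of the chosen cycles. The bound on $q$ follows from Lemma \ref{lem:cycles}.
\end{proof}

\section{Digraphs which need large alphabets}\label{sec:lower}

\subsection{An entropy bound}

Both constructions rely on the following lemma. It is in the spirit of the exponential lower bound of Erd\H{o}s \cite{Erd} on the order of a tournament in which all small sets are dominated.

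\begin{lemma}\label{lem:entropy}
Let $\Gamma$ be an undirected graph of average degree $d$. Suppose that a relation $S_{uv}\subseteq[q]^2$ is given for each ordered pair of adjacent vertices, such that:
\begin{enumerate}
\item if $(a,b)\in S_{uv}$, then $(b,a)\notin S_{vu}$;
\item for any $v$ and any values $(a_u)_{u\sim v}$, there is $b$ with $(a_u,b)\in S_{uv}$ for all $u\sim v$.
\end{enumerate}
Then $q\ge2^d$.
\end{lemma}

\begin{proof}
Given a probability distribution $\mu_v$ on $[q]$ for each vertex $v$, let
$$
p_{uv}(b)=\mu_u\{a:(a,b)\in S_{uv}\},\qquad w_v(b)=\prod_{u\sim v}p_{uv}(b).
$$
By the second property, $\sum_bw_v(b)\ge1$. Replacing each $\mu_v$ by $w_v/\sum_bw_v(b)$ is thus a continuous map, which has a fixed point by Brouwer's theorem. At that point $\mu_v(b)\le w_v(b)$ for all $v$ and $b$.

Let $\bar p_{uv}=\sum_b\mu_v(b)p_{uv}(b)$. With sums taken over the support of $\mu_v$, Jensen's inequality gives
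$$
-\log q\le\sum_b\mu_v(b)\log\mu_v(b)\le\sum_{u\sim v}\sum_b\mu_v(b)\log p_{uv}(b)\le\sum_{u\sim v}\log\bar p_{uv}.
$$
By the first property, $\bar p_{uv}+\bar p_{vu}\le1$, and hence $\log\bar p_{uv}+\log\bar p_{vu}\le-2$. Summing over $v$ yields $|V(\Gamma)|\log q\ge2|E(\Gamma)|$.
\end{proof}

\subsection{Digraphs of bounded degree}

\begin{theorem}\label{th:lower}
For every $h\ge1$, there is a digraph $D_h$ on $8h+2$ vertices, with all in-degrees and out-degrees at most $3$, such that
$$
\tau(D_h)=4h+1\qquad\text{and}\qquad q(D_h)\ge2^{2^h}.
$$
\end{theorem}

\begin{proof}
Take disjoint layers $L_0,\dots,L_{2h+1}$, where $L_0=\{u\}$, $L_{h+1}=\{v\}$ and the other layers have two vertices. Add all arcs from $L_j$ to $L_{j+1}$, with indices modulo $2h+2$. For each layer $\{w,z\}$, add two vertices $w^*,z^*$ and the undirected path $w\,w^*z^*z$.

An acyclic set contains at most two vertices of each of these paths, and at most one if it misses the corresponding layer. It must miss some layer, so it has at most $4h+1$ vertices. The union of $L_1,\dots,L_{2h+1}$ attains this bound. Hence $\tau(D_h)=4h+1$.

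Let $f\in F(D_h,q)$ satisfy $i(f)=\tau(D_h)$, so that no state has more than $4h+1$ correct vertices. For $w\in L_j$ and $z\in L_{j+1}$, write $(w,a)\to(z,b)$ if some assignment of values to $L_j$, in which $w$ has value $a$, makes $z$ guess $b$ when $z^*$ (if it exists) has value $0$.

\begin{claim*}
There is no chain $(w_0,a_0)\to\dots\to(w_{2h+1},a_{2h+1})\to(w_0,a_0)$ with $w_j\in L_j$ for all $j$.
\end{claim*}

\begin{subproof}
Given such a chain, assign to $L_j$ the values which witness the arrow leaving $(w_j,a_j)$, and assign $0$ to $w_j^*$. Then every $w_j$ is correct. There remain $2h$ starred vertices, none of which is seen by a $w_j$ or by another of them. Give each of them the value it guesses. We obtain $4h+2$ correct vertices, a contradiction.
\end{subproof}

Let $1\le j\le h+1$ and $z\in L_j$. For any set $A$ of at most $2^{j-1}$ values, there is a value $b$ such that a chain of $j$ arrows leads from $(u,a)$ to $(z,b)$ for every $a\in A$. This is clear for $j=1$. For $j>1$, split $A$ into two halves, apply induction to one half at each vertex of $L_{j-1}$, and let $b$ be the guess of $z$ on the two values obtained. (Walks are used in a similar way to enlarge dominated sets in \cite{AHL}.)

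Let $S$ be the set of pairs $(a,b)$ such that a chain of $h+1$ arrows leads from $(u,a)$ to $(v,b)$. Define $S'$ in the same way from $v$ to $u$. On the complete bipartite graph $K_{2^h,2^h}$, use $S$ from left to right and $S'$ from right to left. The Claim gives the first property of Lemma \ref{lem:entropy}. The previous paragraph and its analogue for $v$ give the second. Thus $q\ge2^{2^h}$.
\end{proof}

Both $i(D,q)$ and $\tau(D)$ are additive over disjoint unions. Adding isolated edges to $D_h$ therefore gives the lower bound stated in the introduction, which is trivial for $k\le4$. We may add isolated vertices instead. Since a chordless cycle is determined by its vertex set, we have $\chi'(D)\le2^n$, and we obtain the following.

\begin{corollary}
The maximum of $q(D)$ over all digraphs on $n$ vertices is $2^{2^{\Theta(n)}}$.
\end{corollary}

In particular, the condition $q\ge2^n$, quoted in \cite[Section 2.2]{Gad2} as sufficient for $i(D,q)=\tau(D)$, is not sufficient in general: $D_6$ has $50$ vertices and $q(D_6)\ge2^{64}$. The conclusion drawn there for sufficiently large $q$ is unaffected.

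\subsection{Undirected graphs}

\begin{theorem}\label{th:undirected}
For every $\Delta\ge3$, there is an undirected graph $D$ with $\Delta(D)=\chi'(D)=\Delta$ and $q(D)=2^\Delta$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the sets of non-negative integer vectors of length $\Delta$ with sum $m$ and $m+1$ respectively. Let $\Gamma$ be the bipartite graph which joins each $a\in A$ to $a+e_j$ by an edge of colour $j$, for $1\le j\le\Delta$, where $e_j$ is the $j$-th unit vector. Since $|B|/|A|=(m+\Delta)/(m+1)$, the average degree $d$ of $\Gamma$ tends to $\Delta$ as $m$ grows. Choose $m$ so that $2^d>2^\Delta-1$.

Let $B_j=\{b\in B:b_j=0\}$. The edges of colour $j$ form a perfect matching of $\Gamma-B_j$. It is the only one, because the sum of the $j$-th coordinates over $B\setminus B_j$ exceeds that over $A$ by $|A|$.

For each $j$, add a set $P_j$ of new vertices, matched to $B_j$ by edges of colour $j$. Join all of $P_j$ to all of $P_l$ whenever $j\ne l$, and call the resulting graph $D_0$. An independent set meets at most one $P_j$, and $A\cup B\cup P_j$ has a perfect matching, so the independence number is $\alpha(D_0)=|B|$. Let $e$ be an edge of $\Gamma$ of colour $j$. By K\H{o}nig's theorem, $\Gamma-B_j-e$ has an independent set of size $|A|+1$. Adding $P_j$ to it shows that $\alpha(D_0-e)>\alpha(D_0)$.

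We lower the degrees by a standard splitting operation (see \cite{LP}). Each $p\in P_j$ has one neighbour in $B$ and some number $s$ of other neighbours. Replace $p$ by a path $p_0p_1\cdots p_{2s}$, attach the first neighbour to $p_0$, and attach the others one each to $p_2,p_4,\dots,p_{2s}$. An independent set either contains all $s+1$ even vertices of this path, or contains at most $s$ of its vertices, which can then be exchanged for the $s$ odd ones. So the operation raises the independence number by exactly $s$, with or without $e$. Let $D$ be the graph obtained by splitting every such $p$. Then $\alpha(D-e)>\alpha(D)$ for every edge $e$ of $\Gamma$.

Colour each new path alternately with $1$ and $2$, starting with a colour other than $j$, and give colour $3$ to the edges between these paths. This edge colouring is proper, so $\Delta(D)=\chi'(D)=\Delta$.

Let $f\in F(D,q)$ satisfy $i(f)=\tau(D)$, so that no state has more than $\alpha(D)$ correct vertices. For $u,v$ adjacent in $\Gamma$, let $S_{uv}$ be the set of pairs $(x_u,f_v(x))$ over all states $x$. The second property of Lemma \ref{lem:entropy} is clear. Suppose that $(a,b)\in S_{uv}$ and $(b,a)\in S_{vu}$. The vertices $u$ and $v$ have no common neighbour in $D$, so the two witnesses combine into a state in which both are correct. Let $J$ be an independent set of $D-uv$ of size $\alpha(D)+1$; it contains $u$ and $v$. Give every other vertex of $J$ the value it guesses. No vertex of $J$ sees these changes, so all of $J$ is correct, a contradiction.

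Lemma \ref{lem:entropy} now gives $q\ge2^d>2^\Delta-1$. By \eqref{eq:old}, $q(D)=2^\Delta$.
\end{proof}

\end{document}
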